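\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The congruence deficiency from three twists]{The congruence deficiency of Veech groups of origamis from three twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Weitze-Schmith\"usen's theorem that the Veech group of a primitive origami in $\HH_2(2)$ has level index $1$ or $3$, according to its orbit. One origami per orbit and three of its parabolic elements suffice, and there are no exceptional cases. The same tools give her results on the Wohlfahrt level and on totally non-congruence Veech groups in higher genus.
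\end{abstract}
\maketitle

\section{Introduction}

The Veech group of a primitive origami has finite index in $\SL_2(\ZZ)$, so one can ask how much of it is detected by congruences. Let $\Gamma\subseteq\SL_2(\ZZ)$ have finite index $d$, and let $\pi_n$ denote reduction modulo $n$. Put
\[
e_n=[\SL_2(\ZZ/n\ZZ):\pi_n(\Gamma)]\qquad\text{and}\qquad f_n=d/e_n .
\]
Let $l$ be the \emph{Wohlfahrt level} of $\Gamma$, the least common multiple of its cusp widths. Weitze-Schmith\"usen \cite{WS} calls $e_l$ the \emph{level index} and $f_l$ the \emph{deficiency}. She calls $\Gamma$ a \emph{totally non-congruence group} if $e_l=1$.

We reprove the four theorems of \cite{WS} and keep their numbering. Our main object is Theorem~\ref{thm3}, whose proof does not use the other three. The first two concern arbitrary subgroups of finite index.

\begin{theorem}[Proof in Section~\ref{groups}]\label{thm1}
For every $n$, the index $e_n$ divides $e_l$. In particular $f_n$ is smallest for $n=l$.
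\end{theorem}

\begin{theorem}[Proof in Section~\ref{groups}]\label{thm2}
Let $\Gamma_1,\Gamma_2$ be conjugate finite index subgroups of $\SL_2(\ZZ)$, and let $n_i$ be the least common multiple of the widths of $\Gamma_i$ at $0$ and $\infty$. If $\gcd(n_1,n_2)=1$, then both groups have $e_n=1$ for all $n$.
\end{theorem}

The main theorem is phrased in terms of the orbits $A_j$ and $B_j$ of Hubert--Leli\`evre and McMullen, which we recall in Section~\ref{genustwo}.

\begin{theorem}[Proof in Section~\ref{genustwo}]\label{thm3}
Let $\Gamma$ be the Veech group of a primitive origami $O$ in $\HH_2(2)$ with $j$ squares.
\begin{itemize}
\item[i)] If $j\geq5$ is odd and $O\in B_j$, then $e_n=1$ for all $n$. So $\Gamma$ is a totally non-congruence group.
\item[ii)] If $j=3$, or $j$ is even, or $j\geq5$ is odd and $O\in A_j$, then $e_n=1$ for odd $n$ and $e_n=3$ for even $n$. The level $l$ is even, so $e_l=3$ and $f_l=d/3$.
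\end{itemize}
\end{theorem}

The proof in \cite{WS} treats five infinite families of orbits separately and compares two or three origamis in each. It determines their exact cusp widths, and it settles five small orbits by computer. Our proof takes a row of $j$ squares and interchanges two adjacent blocks of $k$ squares in the vertical gluing, where $k=1$ or $2$. These origamis represent all orbits. Their Veech groups contain the twists
\[
\text{in the directions }(1,0),\ (0,1),\ (k,1)\quad\text{with exponents }j,\ 2/k,\ j-k .
\]
Since $j$ and $j-k$ are coprime, these three elements generate everything except at the prime $2$ for $k=1$. There they generate a subgroup of index at most $3$, and the sign of a permutation shows that the index is exactly $3$.

Repeating the pair of blocks gives the result in higher genus.

\begin{theorem}[Proof in Section~\ref{onezero}]\label{thm4}
For every $g\geq2$, infinitely many primitive origamis in $\HH_g(2g-2)$ have a totally non-congruence Veech group.
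\end{theorem}

\emph{Remark on earlier work.}
Generating $\SL_2(\ZZ/n\ZZ)$ by two twists goes back, in this setting, to K\"uhnlein and Schmith\"usen; see \cite[Section~3]{HL2}. Separating the primes by powers of twists is an idea of \cite{WS}. The closest later work is that of Schlage-Puchta and Weitze-Schmith\"usen \cite{SW}. Part i) of Lemma~\ref{local} below is their criterion. They apply it to one-cylinder origamis, using the horizontal, vertical and diagonal directions, and extend Theorem~\ref{thm4} to all strata. Chen \cite{Ch} has a related criterion with three pairwise coprime exponents; see also \cite[Theorem~3.1]{CLT}. Our origami with $k=1$ is the origami $Cr_{2,j}$ of \cite{WS}. The parity of the monodromy is a known orbit invariant, see \cite{Zm}. The proof of Theorem~\ref{thm1} is a local version of the classical argument behind Wohlfahrt's theorem \cite{Wo}.

What we add is the observation that the two block interchanges, together with the direction $(k,1)$, settle every orbit in $\HH_2(2)$ at once. As in \cite{WS}, we quote the classification of the orbits, to which the statement of Theorem~\ref{thm3} refers. Apart from it we use only the standard facts of Section~\ref{prelim}.

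\section{Preliminaries}\label{prelim}

\subsection{Origamis and Veech groups}
An origami with $j$ squares is given by a transitive pair $(\sigma_a,\sigma_b)$ in $S_j$, up to simultaneous conjugation. Square $i$ has square $\sigma_a(i)$ to its right and square $\sigma_b(i)$ above it. We compose permutations from right to left. The vertices correspond to the cycles of $\sigma_b\sigma_a\sigma_b^{-1}\sigma_a^{-1}$, and a cycle of length $c$ gives the angle $2\pi c$. Thus the origami lies in $\HH_g(2g-2)$ exactly when this commutator is a $(2g-1)$-cycle.

An origami $O$ is \emph{primitive} if the vectors of its saddle connections generate $\ZZ^2$. Its \emph{Veech group} $\Gamma(O)$ consists of the derivatives of its orientation preserving affine homeomorphisms.

\subsection{Action of $\SL_2(\ZZ)$}
View $(\sigma_a,\sigma_b)$ as the monodromy $\rho\colon F_2\to S_j$. A matrix $A\in\SL_2(\ZZ)$ sends $\rho$ to $\rho\circ\gamma_A^{-1}$, where $\gamma_A$ is an automorphism of $F_2$ inducing $A$ on $\ZZ^2$. For primitive $O$, the Veech group is the stabiliser of $O$ under this action; see \cite{Sc}. Origamis in one orbit therefore have conjugate Veech groups, with the same $d$, $l$ and $e_n$.

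The homomorphism $\sgn\circ\rho$ factors through $\ZZ^2$ and does not depend on the numbering of the squares. Hence $\Gamma(O)$ preserves the character
\begin{equation}\label{sign}
\chi(x,y)=\sgn(\sigma_a)^x\,\sgn(\sigma_b)^y .
\end{equation}

\subsection{Parabolic elements and cusps}
For a primitive vector $v\in\ZZ^2$ define $T_v\in\SL_2(\ZZ)$ by
\[
T_v(z)=z+\det(v,z)\,v .
\]
Then $T_v^w(z)=z+w\det(v,z)\,v$, and $AT_vA^{-1}=T_{Av}$ for $A\in\SL_2(\ZZ)$. In particular
\[
T_{(1,0)}=T=\begin{pmatrix}1&1\\0&1\end{pmatrix}
\qquad\text{and}\qquad
T_{(0,1)}^{-1}=T'=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
The \emph{width} of $\Gamma$ at the cusp given by $v$ is the least $w\geq1$ with $T_v^w\in\Gamma$. The cusps $\infty$ and $0$ are given by $(1,0)$ and $(0,1)$. Note that $T_v^l\in\Gamma$ for all $v$.

A cylinder in direction $v$ has \emph{type} $(c,h)$ if its closed geodesics develop to $cv$ and its area is $ch$. If $c$ divides $wh$, then $T_v^w$ acts on it as a power of a Dehn twist and fixes its boundary pointwise. This gives the usual rule \cite[Proposition~2.4]{Ve}:
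\begin{equation}\label{twist}
\parbox{0.82\textwidth}{If $O$ is cut into cylinders of types $(c_i,h_i)$ in direction $v$, and $c_i$ divides $wh_i$ for all $i$, then $T_v^w\in\Gamma(O)$.}
\end{equation}

\section{The deficiency, one prime at a time}\label{groups}

Fix a subgroup $\Gamma$ of $\SL_2(\ZZ)$ and a modulus $n$. The group $\SL_2(\ZZ/n\ZZ)$ is the direct product of the groups $\SL_2(\ZZ/q\ZZ)$, where $q=p^r$ runs over the maximal prime powers dividing $n$. We regard each factor as a subgroup and put
\[
\Gamma_q=\pi_n(\Gamma)\cap\SL_2(\ZZ/q\ZZ),\qquad\text{so that}\qquad \pi_n(\Gamma)\supseteq\prod_q\Gamma_q .
\]
If $s\equiv1 \bmod q$ and $s\equiv0 \bmod n/q$, then $T_v^{ws}$ equals $T_v^w$ in the factor belonging to $q$ and is trivial in the others. Therefore
\begin{equation}\label{crt}
T_v^w\in\Gamma\quad\Longrightarrow\quad \pi_q(T_v^w)\in\Gamma_q .
\end{equation}

\begin{lemma}\label{local}
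Suppose that $\Gamma$ contains $T_u^a$ and $T_v^b$, and that $p$ does not divide $a\det(u,v)$.
\begin{itemize}
\item[i)] If $p\nmid b$, then $\Gamma_q=\SL_2(\ZZ/q\ZZ)$.
\item[ii)] If $p=b=2$, then $\Gamma_q$ contains every element of $\SL_2(\ZZ/q\ZZ)$ that fixes $u$ modulo $2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\delta=\det(u,v)$. In the basis $u,v$ of $(\ZZ/q\ZZ)^2$, the two elements have the matrices $T^{a\delta}$ and $T'^{\,-b\delta}$. They lie in $\Gamma_q$ by \eqref{crt}. Since $a$ and $\delta$ are units, $\Gamma_q$ contains $T$ and $T'^{\,b}$ in this basis. This proves i), because $T$ and $T'$ generate $\SL_2(\ZZ/q\ZZ)$.

In ii), a matrix fixing $u$ modulo $2$ has first column $(\alpha,\gamma)$ with $\alpha$ odd and $\gamma$ even. Left multiplication by suitable powers of $T'^{\,2}$, $T$ and $T'^{\,2}$ changes this column successively to $(\alpha,2)$, $(1,2)$ and $(1,0)$. What remains is a power of $T$.
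\end{proof}

Only this lemma is needed in Sections~\ref{genustwo} and~\ref{onezero}.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Reduction from $\SL_2(\ZZ/nl\ZZ)$ to $\SL_2(\ZZ/n\ZZ)$ is onto, so $e_n$ divides $e_{nl}$. We may thus assume that $l$ divides $n$. We show that $\pi_n(\Gamma)$ contains the kernel of reduction modulo $l$, which gives $e_n=e_l$. This kernel is the product of the groups
\[
K_q=\{A\in\SL_2(\ZZ/q\ZZ) : A-I\text{ has entries in }J\},\qquad J=l\cdot(\ZZ/q\ZZ).
\]
So it suffices to prove $K_q\subseteq\Gamma_q$. For $p\nmid l$ this follows from Lemma~\ref{local}~i), applied to $T^l$ and $T'^{\,l}$.

Let $p\mid l$. By \eqref{crt}, $\Gamma_q$ contains $T_v^x$ for all $v$ and all $x\in J$. Let $A\in K_q$ have first column $(\alpha,\gamma)$. Then $\gamma-\alpha$ is a unit, and $x=(1-\alpha)/(\gamma-\alpha)$ lies in $J$. The matrix $T_{(1,1)}^xA\in K_q$ has upper left entry $\alpha+x(\gamma-\alpha)=1$. It therefore equals $T'^{\,y}T^z$, where $y,z\in J$ are its off-diagonal entries. Hence $A\in\Gamma_q$.
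\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Write $\Gamma_1=A\Gamma_2A^{-1}$. Then $\Gamma_1$ contains $T_u^{n_1}$ and $T_v^{n_1}$ for the standard basis $u,v$ of $\ZZ^2$. It also contains $T_{Au}^{n_2}$ and $T_{Av}^{n_2}$. No prime divides both $n_1$ and $n_2$, so at every prime Lemma~\ref{local}~i) applies to one of these two pairs.
\end{proof}

\section{The origamis in $\HH_2(2)$}\label{genustwo}

A surface of genus $2$ has six Weierstrass points, the fixed points of its hyperelliptic involution. On an origami, those which are vertices of squares are called \emph{integer}. The orbits are classified in \cite[Theorem~1.1]{HL1} for prime $j$ and in \cite[Corollary~1.2 and Section~6]{McM} in general.

\begin{theoremA}[Hubert--Leli\`evre, McMullen]
For $j=3$ and for even $j\geq4$, the group $\SL_2(\ZZ)$ acts transitively on the primitive origamis in $\HH_2(2)$ with $j$ squares. For odd $j\geq5$ it has two orbits on them. The orbit $A_j$ consists of those with one integer Weierstrass point, and $B_j$ of those with three.
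\end{theoremA}

\begin{definition}
Let $k\in\{1,2\}$, and let $j>2k$ be coprime to $k$. The origami $O_{j,k}$ is given by
\[
\sigma_a=(1,2,\ldots,j),\qquad
\sigma_b=\begin{cases}(1,2)&\text{if }k=1,\\ (1,3)(2,4)&\text{if }k=2.\end{cases}
\]
\end{definition}

It is obtained from the cylinder $\RR/j\ZZ\times[0,1]$ by gluing three segments $s_1,s_2,s_3$ of lengths $k,k,j-2k$ as in Figure~\ref{fig}.

\begin{figure}[h]
\centering
\setlength{\unitlength}{1cm}
\begin{picture}(9,2.2)(0,-0.6)
\put(0,0){\framebox(1,1){1}}
\put(1,0){\framebox(1,1){2}}
\put(2,0){\framebox(1,1){3}}
\put(3,0){\framebox(1,1){4}}
\put(4,0){\framebox(1,1){5}}
\put(5,0){\framebox(3,1){$\cdots$}}
\put(8,0){\framebox(1,1){$j$}}
\multiput(0,0)(2,0){3}{\circle*{.18}}
\multiput(0,1)(2,0){3}{\circle*{.18}}
\multiput(9,0)(0,1){2}{\circle*{.18}}
\put(1,1.3){\makebox(0,0){$s_1$}}
\put(3,1.3){\makebox(0,0){$s_2$}}
\put(6.5,1.3){\makebox(0,0){$s_3$}}
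\put(1,-.3){\makebox(0,0){$s_2$}}
\put(3,-.3){\makebox(0,0){$s_1$}}
\put(6.5,-.3){\makebox(0,0){$s_3$}}
\end{picture}
\caption{The origami $O_{j,2}$. The left and right sides are glued, and so are segments with the same name.}\label{fig}
\end{figure}

\begin{lemma}\label{orbits}
The origami $O_{j,k}$ is primitive and lies in $\HH_2(2)$. For odd $j\geq5$ we have $O_{j,1}\in A_j$ and $O_{j,2}\in B_j$.
\end{lemma}

\begin{proof}
The commutator is $(1,2)(2,3)$ for $k=1$ and $(1,3)(3,5)$ for $k=2$, a $3$-cycle in both cases. The zero has angle $6\pi$, so it is formed by all six boundary points at which the segments end. Hence $(k,0)$, $(j-2k,0)$ and $(0,1)$ are vectors of saddle connections, and they generate $\ZZ^2$.

The half-turn $(x,y)\mapsto(2k-x,1-y)$ respects the gluing. It fixes the zero, two points at height $1/2$ and the midpoints of $s_1,s_2,s_3$. Having six fixed points, it is the hyperelliptic involution. The integer Weierstrass points are thus the zero and the midpoints of the segments of even length. For odd $j$ their number is one if $k=1$ and three if $k=2$.
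\end{proof}

\begin{lemma}\label{three}
The Veech group of $O_{j,k}$ contains
\[
T_{(1,0)}^{\,j},\qquad T_{(0,1)}^{\,2/k}\qquad\text{and}\qquad T_{(k,1)}^{\,j-k}.
\]
\end{lemma}

\begin{proof}
We use \eqref{twist}. Horizontally there is one cylinder, of type $(j,1)$. Vertically, the first $2k$ squares form a cylinder of type $(2,k)$, and the others form one of type $(1,j-2k)$. This gives the first two elements.

A line in direction $(k,1)$ runs from the lower edge of square $i$ to the lower edge of square $\sigma_b\sigma_a^k(i)$. So every cycle of $\sigma_b\sigma_a^k$ of length $c$ gives a cylinder of type $(c,1)$, and these cylinders fill the surface. Now $\sigma_a^k$ is a $j$-cycle, and $\sigma_b$ is a product of $k$ disjoint transpositions of the form $(i,\sigma_a^k(i))$. Left multiplication by such a transposition removes $i$ from the cycle and makes it a fixed point. Hence $\sigma_b\sigma_a^k$ is a $(j-k)$-cycle with $k$ fixed points. This gives the third element.
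\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By Theorem~A and Lemma~\ref{orbits} we may assume $O=O_{j,k}$, with $k=2$ in part i) and $k=1$ in part ii). Fix $n$ and a prime $p$ dividing $n$. Put $v=(0,1)$ and $b=2/k$, and choose
\[
u=(1,0),\ a=j\quad\text{if }p\nmid j,
\qquad\qquad
u=(k,1),\ a=j-k\quad\text{if }p\mid j .
\]
By Lemma~\ref{three}, $\Gamma$ contains $T_u^a$ and $T_v^b$. The number $a\det(u,v)$ is $j$ in the first case and $(j-k)k$ in the second. It is prime to $p$ in both, since $\gcd(j,k)=1$. Lemma~\ref{local}~i) now gives $\Gamma_q=\SL_2(\ZZ/q\ZZ)$ unless $k=1$ and $p=2$. This proves i), and it proves ii) for odd $n$.

Let $k=1$ and let $n$ be even. The vector chosen for $p=2$ satisfies $u\equiv(1,j-1)\bmod 2$. By Lemma~\ref{local}~ii) and the result at the odd primes, $\pi_n(\Gamma)$ contains
\[
H=\{A\in\SL_2(\ZZ/n\ZZ): Au\equiv u \bmod 2\}.
\]
This subgroup has index $3$, since there are three non-zero vectors modulo $2$ and they form one orbit. Conversely, the character \eqref{sign} of $O_{j,1}$ is $\chi(x,y)=(-1)^{(j-1)x+y}$, and $u$ is the only non-zero vector modulo $2$ in its kernel. So $\Gamma$ fixes $u$ modulo $2$. Hence $\pi_n(\Gamma)=H$ and $e_n=3$.

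Finally, $T'^{\,l}\in\Gamma$ sends $u$ to $u+(0,l)$ and fixes it modulo $2$. So $l$ is even.
\end{proof}

\section{Strata with one zero}\label{onezero}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Put $m=g-1$, and take any of the infinitely many $j>4m$ that are coprime to $2m$. Let $O$ be the origami with
\[
\sigma_a=(1,2,\ldots,j),\qquad
\sigma_b=\prod_{i=0}^{m-1}(4i+1,4i+3)(4i+2,4i+4).
\]
In the commutator the transpositions of even numbers cancel. What is left is a product of the $2m$ transpositions $(1,3),(3,5),\ldots,(4m-1,4m+1)$, each taken once. This is a $(2m+1)$-cycle, so $O\in\HH_g(2g-2)$. As in Lemma~\ref{orbits}, all ends of the glued segments lie at the zero. Thus $(2,0)$, $(j-4m,0)$ and $(0,1)$ are vectors of saddle connections, and $O$ is primitive.

There is one horizontal cylinder, of type $(j,1)$. Vertically there are $m$ cylinders of type $(2,2)$ and one of type $(1,j-4m)$. The permutation $\sigma_b$ consists of $2m$ disjoint transpositions of the form $(i,\sigma_a^2(i))$. So, as in Lemma~\ref{three}, $\sigma_b\sigma_a^2$ is a $(j-2m)$-cycle. By \eqref{twist},
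\[
T_{(1,0)}^{\,j},\qquad T_{(0,1)}\qquad\text{and}\qquad T_{(2,1)}^{\,j-2m}
\]
lie in $\Gamma(O)$. Apply Lemma~\ref{local}~i) to the first two if $p\nmid j$. Apply it to the last two if $p\mid j$, in which case $p\nmid 2(j-2m)$. We obtain $e_n=1$ for all $n$.

The group $\Gamma(O)$ is a proper subgroup of $\SL_2(\ZZ)$: the horizontal and vertical cylinders have different circumferences, so it does not contain the rotation by $\pi/2$.
\end{proof}

\end{document}
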